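# Sharp Sobolev regularity of principal quasiconformal maps on domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the principal solution of $\bar\partial f=\mu\,\partial f$, where $\mu$ is supported on a bounded Lipschitz domain $\Omega$ with unit normal $N$. For all $1<p<\infty$ and $s\ge 2/p$ we prove that $\mu\in W^{s,p}(\Omega)$ and $N\in B^{s-1/p}_{p,p}(\partial\Omega)$ imply $\log\partial f\in W^{s,p}(\Omega)$. In particular, $f\in W^{s+1,p}(\Omega)$ whenever $sp>2$. If $|\mu|$ is bounded below near $\partial\Omega$, the condition on $N$ is also necessary for $\log\partial f\in W^{s,p}(\Omega)$. Both implications hold in the Triebel–Lizorkin scale, and they extend to $1<sp<2$ when $\mu$ and $N$ have vanishing mean oscillation.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C$ is a bounded Lipschitz domain with outward unit normal $N$. The coefficient $\mu$ satisfies $\|\mu\|_\infty<1$ and vanishes off $\Omega$, and $f(z)=z+O(1/z)$ is the principal solution of $\bar\partial f=\mu\,\partial f$. The standard branch of $\log\partial f$ is recalled in Section 3.

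We always take $1<p,q<\infty$. The Triebel–Lizorkin space $F^s_{p,q}(\Omega)$ is defined by restriction from $\mathbb C$. Thus $F^s_{p,2}=W^{s,p}$ is the Sobolev (Bessel potential) space, and $F^s_{p,p}=B^s_{p,p}$. Spaces on $\partial\Omega$ are defined through arc length. VMO means that the mean oscillation on balls, intersected with the underlying set, tends to zero uniformly with the radius.

### Previous results

Following [MOV] and [CMO], Prats [P1] proved
$$\mu\in W^{s,p}(\Omega),\quad N\in B^{s-1/p}_{p,p}(\partial\Omega)\quad\Longrightarrow\quad f\in W^{s+1,p}(\Omega)\tag{1.1}$$
for integer $s$ and $p>2$. He expected the result to be sharp for $s=1$.

Astala, Prats and Saksman [APS] proved (1.1) and its Triebel–Lizorkin version for $0<s<1$, $sp>2$. Their theorem for general $s>2/p$ assumes in addition that the image domain has the same regularity as $\Omega$. Di Plinio, Green and Wick [DGW] made the case $s=1$, $p>2$ quantitative.

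In the critical case $sp=2$, the known results concern coefficients that are regular in the whole plane, with no jump across a boundary. The implication $\mu\in W^{s,2/s}(\mathbb C)\Rightarrow\log\partial f\in W^{s,2/s}(\mathbb C)$ is proved in [CFMOZ] for $s=1$ and in [BCO] for $1/2<s<1$. See [P2] for estimates with a loss of integrability.

In the converse direction, Tolsa [To] treated the linearized problem. If the Beurling transform of $\chi_\Omega$ is in $W^{s,p}(\Omega)$, with $1/p<s\le1$, and the Lipschitz constant of $\Omega$ is small, then $N\in B^{s-1/p}_{p,p}$.

### New results

**Theorem 1.** *Let $sp>1$ and $\mu\in F^s_{p,q}(\Omega)$. If $sp<2$, assume also that $\mu\in VMO(\Omega)$ and $N\in VMO(\partial\Omega)$.*

*(a) If $N\in B^{s-1/p}_{p,p}(\partial\Omega)$, then*
$$\log\partial f\in F^s_{p,q}(\Omega).$$
*Moreover, $f\in F^{s+1}_{r,q}(\Omega)$ for all $1<r<p$, and $f\in F^{s+1}_{p,q}(\Omega)$ if $sp>2$.*

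*(b) Suppose that $|\mu|\ge c_0>0$ a.e. in $\Omega$ near $\partial\Omega$. If $\log\partial f\in F^s_{p,q}(\Omega)$, then $N\in B^{s-1/p}_{p,p}(\partial\Omega)$.*

This goes beyond the results above in three ways.

1. It proves (1.1) in the whole range $sp>2$. The new cases are all non-integer $s>1$, and $W^{n,p}$ with $n\ge2$ and $1<p\le2$.
2. It covers the critical case on domains, and the subcritical case under a VMO hypothesis, with no loss for $\log\partial f$.
3. It shows that the boundary condition is necessary for each coefficient that is bounded below near $\partial\Omega$, with no smallness assumption on $\mu$ or on the Lipschitz constant.

For example, take $\mu=k\chi_\Omega$ with $0<|k|<1$. A Lipschitz Jordan curve $\partial\Omega$ is a Weil–Petersson curve (that is, $N\in B^{1/2}_{2,2}$, see [Bi]) if and only if $\log\partial f\in W^{1,2}(\Omega)$.

The method also removes the restriction $s>1/2$ from [BCO].

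**Theorem 2.** *Let $s>0$, and let $\mu\in F^s_{p,q}(\mathbb C)\cap VMO$ be a compactly supported Beltrami coefficient. Then $\log\partial f\in F^s_{p,q}(\mathbb C)$. The VMO hypothesis is automatic if $sp\ge2$.*

Section 7 shows why the logarithm is needed in both parts of Theorem 1. I do not know whether the VMO hypotheses can be dropped when $sp<2$.

### Method

After flattening the boundary, we show that the nonlinear map from the coefficient to the logarithm of the tangential derivative is Lipschitz on weighted $L^2$ spaces. It also obeys a linear bound in higher norms. A nonlinear interpolation argument in the spirit of Tartar [Ta] then gives all $s,p,q$ at once.

Differentiating the logarithm with respect to the coefficient goes back to Reimann and Hamilton [Ha]. The use of Jacobians as Muckenhoupt weights comes from [AIS]; see also [CC, DGW]. Coefficients that are VMO only in some variables appear in [KK]. The converse uses a rigidity estimate for unimodular functions, inspired by Peller and Khrushchev [PK].

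## 2. Function spaces

This section collects tools of a standard kind, in the form we need. We work on $\mathbb R^d$, $d=1,2$. Fix $s>0$ and an integer $n>s+1$, and put
$$\sigma=s-\tfrac1p,\qquad \theta=1-\tfrac1n,\qquad F=F^s_{p,q},\qquad F_k=F^{\theta^ks}_{p/\theta^k,\;q/\theta^k}.$$
We write $M$ for the maximal operator, $\langle u\rangle_Q$ for the mean of $u$ on $Q$, and $\mathbb H^\pm$ for the upper and lower half-planes.

Let $S_j$ be the usual smooth Fourier cutoff, with symbol $1$ for $|\xi|\le2^j$ and $0$ for $|\xi|\ge2^{j+1}$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. Call a sequence of functions $(d_j)$ *admissible* if $(2^{js}d_j)\in L^p(\ell^q)$. Then $u\in F$ means that $(\Delta_ju)$ is admissible. By the Fefferman–Stein inequality, $M$ preserves admissibility.

Let $Z=B^0_{\infty,\infty}=\{u:\sup_j\|\Delta_ju\|_\infty<\infty\}$. It contains $L^\infty$ and $L^p\cap VMO$. Directly from the definitions, $F\cap Z\subset F_k$ for all $k\ge0$.

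We use the following known facts, where $G$ is a bounded Lipschitz domain.

* **(F1)** $F$ embeds in VMO if $sp\ge d$, and in a Hölder space if $sp>d$. Also, $F^{s+1}_{r,q}\subset F$ for $r<p$ close to $p$ [Tr].
* **(F2)** A single extension operator works for $F(G)$ and $Z(G)$ [Ry].
* **(F3)** If $u\in L^p(G)$ and $\nabla u\in F^s_{p,q}(G)$, then $u\in F^{s+1}_{p,q}(G)$ [SY].
* **(F4)** If $\sigma>0$, a function in $F(\mathbb R^2)$ has traces in $B^\sigma_{p,p}$ on horizontal lines, depending continuously on the line [Tr]. If $0<\sigma<1$, the same holds on the vertical translates of a Lipschitz graph $\gamma$.

For the last assertion, bound $|\Delta_ju|+2^{-j}|\nabla\Delta_ju|$ at $\gamma(x)$ by $CM\Delta_ju(\gamma(x)+iy)$, for $2^{-j-1}<y\le2^{-j}$. Integration gives
$$\sum_j2^{j\sigma p}\big(\|\Delta_ju\circ\gamma\|_p+2^{-j}\|(\Delta_ju\circ\gamma)'\|_p\big)^p\lesssim\big\|\sup_j2^{js}M\Delta_ju\big\|_p^p,$$
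which suffices when $0<\sigma<1$.

**Lemma 2.1.** *The following hold for any integer $n>s$.*

*(a) If $u\in F$, then $D_ju:=|u-S_ju|+2^{-jn}M(\nabla^nS_ju)$ is admissible. If $u\in F\cap Z$, then*
$$2^{-jk}|\nabla^kS_ju(x')|\lesssim D_ju(x)^{k/n}\qquad(1\le k\le n,\ \ |x-x'|\lesssim2^{-j}).\tag{2.1}$$

*(b) Let $G$ be $\mathbb R^d$ or a half-plane, and let $u\in L^p(G)$. Suppose there are $u_j\in W^{n,1}_{loc}(G)$, $j\ge j_0$, such that $|u-u_j|+2^{-jn}|\nabla^nu_j|$ is admissible on $G$. Then $u\in F(G)$.*

*(c) A function in $F\cap VMO$ on a half-plane extends to a function in $F\cap VMO$ on the plane. The extension is bounded if the function is.*

*Proof.* (a) Admissibility follows from
$$|u-S_ju|\le\sum_{l>j}|\Delta_lu|,\qquad |\nabla^nS_ju|\lesssim\sum_{l\le j}2^{ln}M\Delta_lu.$$
Let $v=S_ju$. Its homogeneous Littlewood–Paley blocks $v_l$, $l\in\mathbb Z$, vanish for $l>j+1$ and satisfy
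$$|\nabla^kv_l(x')|\lesssim\min\{2^{lk},\,2^{l(k-n)}M(\nabla^nv)(x)\}.$$
Summing in $l$ gives (2.1) for $k<n$. For $k=n$, use $v=S_{j+1}v$.

(b) On $\mathbb R^d$, use $|\Delta_ju|\lesssim M(u-u_j)+2^{-jn}M(\nabla^nu_j)$ for large $j$. On $\mathbb H^+$, first extend $u$ and $u_j$ by the reflection
$$\mathcal Eu(x,y)=\sum_{k=1}^{n+1}c_ku(x,-ky)\quad(y<0),\qquad \sum_kc_k(-k)^m=1\quad(0\le m\le n).$$
It preserves the hypothesis, since $u_j\in W^{n,p}(\mathbb H^+)$ and $\nabla^n\mathcal Eu_j$ is a combination of reflected copies of $\nabla^nu_j$.

(c) By (a) and the proof of (b), $\mathcal E$ preserves $F$. It preserves $L^\infty$, and it preserves VMO because $\sum c_k=1$. ∎

**Lemma 2.2.**

*(a) Let $u\in F\cap Z$, possibly vector valued. Let $\phi$ be smooth, with $\phi(0)=0$ and bounded derivatives of orders $1,\dots,n$. Then $\phi(u)\in F$.*

*(b) If $u\in F\cap VMO$ and $v\in F\cap L^\infty$ have compact support, then $ve^u\in F^s_{r,q}$ for $1<r<p$.*

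*(c) Let $\Psi$ be a bi-Lipschitz map of $\mathbb R^d$. If $s<1$, then $u\circ\Psi\in F$ for all $u\in F$. For general $s$, this holds if $u\in F\cap Z$ and $\nabla\Psi-A\in F_1$ for an invertible constant matrix $A$.*

*(d) If $\Psi$ is bi-Lipschitz and $\nabla\Psi-A\in F$, then $\nabla(\Psi^{-1})-A^{-1}\in F$.*

*Proof.* We apply Lemma 2.1(b).

(a) Take $u_j=\phi(S_ju)$ and use the chain rule and (2.1).

(b) Take the approximants $\chi\,(S_jv)e^{S_ju}$, where $\chi$ is a cutoff equal to $1$ on the support of $v$. By (2.1), the quantity in Lemma 2.1(b) is at most
$$C\,\mathbf 1_{\operatorname{supp}\chi}\,e^{CMu}\,(D_ju+D_jv+2^{-jn}).$$
By the Jensen and John–Nirenberg inequalities, $e^{CMu}\le M(e^{C|u|})\in L^t_{loc}$ for every $t<\infty$. Now apply Hölder's inequality.

(c) If $s<1$, take $n=1$ and $u_j=(S_ju)\circ\Psi$. In general, put
$$\Psi_j=S_j\Psi,\qquad d_j=(D_ju)\circ\Psi,\qquad e_j=2^j|\Psi-\Psi_j|+D_j'(\nabla\Psi-A),$$
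where $D'_j$ is defined with $n-1$ in place of $n$. We have $n-1>\theta s$ and
$$2^j|\Psi-\Psi_j|\lesssim\sum_{l>j}2^{j-l}M\Delta_l\nabla\Psi.$$
Hence $(e_j)$ is admissible for $F_1$, which means that $(e_j^{1/\theta})$ is admissible for $F$. So is $(d_j)$.

Moreover, $|\Psi-\Psi_j|\lesssim2^{-j}$, and $2^{-j(m-1)}|\nabla^m\Psi_j|\lesssim e_j^{(m-1)/(n-1)}$ for $1\le m\le n$. With $u_j=(S_ju)\circ\Psi_j$, the chain rule and (2.1) give
$$|u\circ\Psi-u_j|+2^{-jn}|\nabla^nu_j|\lesssim\sum_{k=1}^nd_j^{k/n}e_j^{(n-k)/(n-1)}\lesssim d_j+e_j^{1/\theta}.$$

(d) By (a), $u=(\nabla\Psi)^{-1}-A^{-1}$ is in $F\cap L^\infty$, hence in every $F_k$. Also, $\nabla(\Psi^{-1})-A^{-1}=u\circ\Psi^{-1}$. By (c), this function is in $F_k$ when $\theta^ks<1$, and it is in $F_k$ whenever it is in $F_{k+1}$. Descend to $k=0$. ∎

By (a), $F\cap L^\infty$ is an algebra that is locally stable under smooth functions. By (F2) and (a), bounded elements of $F(G)$ extend to $F\cap L^\infty$.

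We also record a consequence for curves. Suppose that a Lipschitz graph has a bi-Lipschitz parametrization $\gamma$ with $\gamma'$ locally in $B^\sigma_{p,p}$, where $\sigma>0$. Then its arc-length and graph parametrizations have the same property. Indeed, their derivatives are $(\gamma'/h')\circ h^{-1}$, with $h'=|\gamma'|$ or $h'=\operatorname{Re}\gamma'$, and Lemma 2.2 applies with $d=1$ after a cutoff. In particular, $N\in B^\sigma_{p,p}$ if and only if the local graph functions $a$ of $\partial\Omega$ satisfy $a'\in B^\sigma_{p,p}$ locally.

**Lemma 2.3.** *Let $a:\mathbb R\to\mathbb R$ be Lipschitz with compact support. There is a bi-Lipschitz map*
$$\Phi(x+iy)=x+i\big(Ly+\tilde a(x,y)\big),$$
*with $\tilde a$ compactly supported and $\tilde a(x,0)=a(x)$, that maps $\mathbb H^+$ onto $\{y>a(x)\}$. If $a'\in VMO$, then $\nabla\tilde a\in VMO$. If $\sigma>0$ and $a'\in B^\sigma_{p,p}$, then $\nabla\tilde a\in F$.*

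*Proof.* Let $\eta$ be the kernel of $S_0$ on $\mathbb R$, and let $\kappa$ be a cutoff equal to $1$ near $0$. Put
$$\tilde a(x,y)=\kappa(y)\int a(x+ty)\eta(t)\,dt,\qquad L=1+\|\nabla\tilde a\|_\infty.$$
If $a'\in VMO$, then $(x,y)\mapsto a'(x+ty)$ is in VMO for each $t$. Differentiation and dominated convergence give $\nabla\tilde a\in VMO$.

Write $\tilde a=\sum_lA_l$, where $A_l$ is formed with $\Delta_la$ in place of $a$. Since $\hat\eta$ has compact support, $A_l$ vanishes for $|y|>C2^{-l}$. Thus
$$|\nabla^mA_l|\lesssim2^{lm}b_l,\qquad b_l=\mathbf 1_{\{|y|\le C2^{-l}\}}M\Delta_la(x).$$
Hardy's inequality gives
$$\Big\|\sum_l2^{l(s+1)}b_l\Big\|_p^p\lesssim\sum_l2^{l(s+1)p-l}\|\Delta_la\|_p^p<\infty.$$
Lemma 2.1(b), with approximants $\sum_{l\le j}A_l$, now yields $\tilde a\in F^{s+1}_{p,q}$. ∎

## 3. The logarithm of the derivative

We follow [AIPS]. If $g$ is a quasiconformal map of $\mathbb C$, then $(g(w)-g(z))/(w-z)$ has a continuous logarithm $L_g(z,w)$ on $\{z\ne w\}$, unique up to an additive constant. For principal maps we require $L_g(z,w)\to0$ as $w\to\infty$. When working with maps that fix $0$ and $1$, we require $L_g(0,1)=0$. Almost everywhere, define
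$$\Lambda_g(z)=\lim_{t\downarrow0}L_g(z,z+t),\qquad \log\partial g=\Lambda_g-\operatorname{Log}(1+\mu_g).$$
Here $\mu_g$ is the Beltrami coefficient of $g$ and $\operatorname{Log}$ is the principal branch. Thus $e^{\Lambda_g}=g_x$.

At a point $z$ of differentiability with positive Jacobian,
$$L_g(z,w)-\operatorname{Log}\Big(1+\mu_g(z)\frac{\overline{w-z}}{w-z}\Big)\longrightarrow\log\partial g(z)\qquad(w\to z).$$
Since $L_{g\circ h}(z,w)-L_g(h(z),h(w))-L_h(z,w)$ is constant, we obtain the chain rule
$$\Lambda_{g\circ h}=(\log\partial g)\circ h+\operatorname{Log}\big(1+(\mu_g\circ h)\,\overline{h_x}/h_x\big)+\Lambda_h+\text{const}.\tag{3.1}$$

**Lemma 3.1.** *Consider maps with $|\mu_g|\le k<1$ that either all fix $0$ and $1$, or are all principal with $\mu_g$ supported in a fixed disc. Then the functions $\Lambda_g$ are bounded in $L^2_{loc}$. If $\mu_{g_j}\to\mu_g$ locally in measure, then $\Lambda_{g_j}\to\Lambda_g$ in $L^1_{loc}$.*

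*Proof.* Fix $\rho>1$ with $\rho k<1$, and let $\mathcal A$ be the $L^2$ Bergman space of $\{|\zeta|<\rho\}$. Let $g^\zeta$ be the normalized map with coefficient $\zeta\mu_g$. These maps depend holomorphically on $\zeta$ and are uniformly bounded in $W^{1,2}_{loc}$ [AIM, Ch. 5].

The functions $\zeta\mapsto(g^\zeta(z+t)-g^\zeta(z))/t$ have no zeros and equal $1$ at $\zeta=0$. By Fubini's theorem and dominated convergence, they converge in $L^2_{loc}(\mathbb C;\mathcal A)$, as $t\downarrow0$, to $Q_g(z):\zeta\mapsto\partial_xg^\zeta(z)$.

By Hurwitz's theorem, $Q_g(z)$ has no zeros for a.e. $z$. Its logarithm vanishing at $\zeta=0$ takes the value $\Lambda_g(z)$ at $\zeta=1$. The Borel–Carathéodory inequality gives $|\Lambda_g(z)|\lesssim\|Q_g(z)\|_{\mathcal A}$, which proves the first claim.

If $\mu_{g_j}\to\mu_g$ locally in measure, then $g_j^\zeta\to g^\zeta$ locally uniformly for each $\zeta$. The Caccioppoli inequality for the difference gives convergence in $W^{1,2}_{loc}$. Hence $Q_{g_j}\to Q_g$ in $L^2_{loc}(\mathbb C;\mathcal A)$, so $\Lambda_{g_j}\to\Lambda_g$ locally in measure. The $L^2_{loc}$ bound finishes the proof. ∎

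## 4. A flat interface

Write the Beltrami equation as
$$g_y=\tau g_x,\qquad \tau=i\,\frac{1-\mu_g}{1+\mu_g}\in\mathbb H^+.$$
Fix a closed disc $K\subset\mathbb H^+$ containing $i$, a radius $R$, and a nondecreasing function $\varpi$ with $\varpi(0+)=0$. Let $\mathcal V$ be the class of measurable $\tau:\mathbb C\to K$ such that $\tau-i$ has compact support in $B(0,R)$ and
$$t^{-3}\int_{I'}\int_I\int_I|\tau(x,y)-\tau(x',y)|\,dx\,dx'\,dy\le\varpi(t)$$
for all intervals $I,I'$ of length $t$.

The class $\mathcal V$ is convex, and is preserved by mollification with a positive kernel of sufficiently small support. The oscillation condition allows jumps across $\mathbb R$: it holds for some $\varpi$ whenever $\tau$ is VMO on each half-plane.

For $\tau\in\mathcal V$, let $g$ be the principal solution, $J$ its Jacobian, and $\Lambda^\tau=\Lambda_g$. Constants in this section are uniform over $\mathcal V$. They depend on a Muckenhoupt weight only through an upper bound for its characteristic.

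**Lemma 4.1.** *The functions $\Lambda=\Lambda^\tau$, $\tau\in\mathcal V$, are uniformly in VMO. For every $b>0$ and every axis-parallel square $Q$,*
$$\big\langle e^{b|\Lambda-\langle\Lambda\rangle_Q|}\big\rangle_Q\le C_b.\tag{4.1}$$

*Proof.* Suppose the first claim fails along a sequence of squares of side $t_j\to0$. Rescale them to the unit square. We obtain maps $g_j$ fixing $0$ and $1$, with coefficients $\tau_j$, such that the mean oscillation of $\Lambda_{g_j}$ on the unit square is bounded below.

Choose $R_j\to\infty$ with $R_j^2\varpi(2R_jt_j)\to0$. Let $\hat\tau_j(y)$ be the mean of $\tau_j(\cdot,y)$ on $[-R_j,R_j]$. Then $\tau_j-\hat\tau_j\to0$ in $L^1_{loc}$. The maps
$$A_j(x+iy)=x+\int_0^y\hat\tau_j(t)\,dt$$
are uniformly bi-Lipschitz, fix $0$ and $1$, and commute with real translations.

The maps $h_j=g_j\circ A_j^{-1}$ are therefore uniformly quasiconformal, and $\mu_{h_j}\to0$ locally in measure. By Lemma 3.1, $\Lambda_{h_j}\to0$ in $L^1_{loc}$. But $\Lambda_{g_j}=\Lambda_{h_j}\circ A_j+\text{const}$, a contradiction.

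The John–Nirenberg inequality now gives (4.1) for squares of side at most some $t_b>0$. The functions $\Lambda$ are bounded in $L^2_{loc}$, and are uniformly bounded off $B(0,2R)$ by the area theorem. So their means on squares of side between $t_b/2$ and $t_b$ are uniformly bounded. Subdivision gives (4.1) for larger squares. ∎

**Lemma 4.2.** *Let $\tau\in\mathcal V$ be smooth, $1<r<\infty$, $w\in A_r$ and $b\in\mathbb R$. Suppose that $u$ is smooth and tends to $0$ at infinity, and that $v=u_y-\tau u_x$ has compact support. Then*
$$\|\nabla u\|_{L^r(wJ^b)}\le C\|v\|_{L^r(wJ^b)}.$$

*Proof.* Write $u=\tilde u\circ g$. Then
$$v=(\bar\tau-\tau)\,\overline{g_x}\,(\bar\partial\tilde u)\circ g,$$
and $\partial\tilde u$ is the Beurling transform of $\bar\partial\tilde u$. The Beurling transform is bounded on $L^r(W)$ for $W\in A_r$. After changing variables, it therefore suffices to prove that
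$$W=(wJ^\beta)\circ g^{-1}\in A_r,\qquad \beta=b+r/2-1.$$

Given a disc $B$, quasisymmetry provides a square $Q$ with $B\subset g(Q)$ and $|g(Q)|\lesssim|B|$. Put $J_Q=\exp(2\operatorname{Re}\langle\Lambda\rangle_Q)$. Since $J\approx e^{2\operatorname{Re}\Lambda}$, (4.1) gives $\langle J^t\rangle_Q\approx J_Q^t$ for each real $t$. By Hölder's inequality and the reverse Hölder inequalities for $w$ and $w^{1-r'}$,
$$\langle W\rangle_B\lesssim J_Q^{-1}\langle wJ^{\beta+1}\rangle_Q\lesssim J_Q^\beta\langle w\rangle_Q,\qquad \langle W^{1-r'}\rangle_B\lesssim J_Q^{\beta(1-r')}\langle w^{1-r'}\rangle_Q.$$
The powers of $J_Q$ cancel in the $A_r$ product. ∎

The following two estimates are the core of the proof.

**Proposition 4.3.** *Let $w\in A_2$.*

*(a) For $\tau_0,\tau_1\in\mathcal V$,*
$$\|\Lambda^{\tau_1}-\Lambda^{\tau_0}\|_{L^2(w)}\le C\|\tau_1-\tau_0\|_{L^2(w)}.$$

*(b) Let $\tau\in\mathcal V$ be smooth up to the boundary in each half-plane. Suppose that $|\nabla^k\tau|\le h^{k/n}$ off $\mathbb R$ for $1\le k\le n$. Then*
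$$\|\nabla^n\Lambda^\tau\|_{L^2(\mathbb C\setminus\mathbb R,\,w)}\le C\|h\|_{L^2(w)}.$$

*Proof.* (a) First let both coefficients be smooth. Put $\tau_t=(1-t)\tau_0+t\tau_1$, with principal solution $g^t$. This solution is smooth in $(t,z)$. The function $u=\partial_tg^t$ vanishes at infinity, and
$$u_y-\tau_tu_x=(\tau_1-\tau_0)\,g^t_x,\qquad \partial_t\Lambda^{\tau_t}=u_x/g^t_x.$$
The Jacobian of $g^t$ is comparable to $|g^t_x|^2$. So Lemma 4.2 with $r=2$ and $b=-1$ gives
$$\|\partial_t\Lambda^{\tau_t}\|_{L^2(w)}\lesssim\|\tau_1-\tau_0\|_{L^2(w)}.$$
Integrate in $t$. For general coefficients, mollify. The mollified difference is bounded by $CM(\tau_1-\tau_0)$, and Lemma 3.1 and Fatou's lemma allow passage to the limit.

(b) Wherever $\tau$ is smooth, so is $\Lambda=\Lambda^\tau$. Differentiating $g_y=\tau g_x$ in $x$ gives
$$\Lambda_y-\tau\Lambda_x=\tau_x.\tag{4.2}$$
Put $A=\|h\|_{L^2(w)}$. We claim that
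$$\|\partial_x^k\Lambda\|_{L^{2n/k}(w)}\lesssim A^{k/n}\qquad(1\le k\le n).\tag{4.3}$$

Horizontal derivatives of $\tau$ have no singular part on $\mathbb R$. So its mollifications satisfy $|\partial_x^l\tau_\varepsilon|\lesssim(Mh)^{l/n}$. By Lemma 3.1 and weak lower semicontinuity, it suffices to prove (4.3) for smooth $\tau$ with $\|\partial_x^l\tau\|_{L^{2n/l}(w)}\lesssim A^{l/n}$ for $1\le l\le n$.

In that case $u=\partial_x^{k-1}\Lambda$ vanishes at infinity and satisfies
$$u_y-\tau u_x=\partial_x^k\tau+\sum_{l=1}^{k-1}\binom{k-1}{l}\,\partial_x^l\tau\;\partial_x^{k-l}\Lambda.$$
Since $w\in A_{2n/k}$, Lemma 4.2 with $b=0$, Hölder's inequality and induction on $k$ prove (4.3).

Return to the original $\tau$. Off $\mathbb R$, use (4.2) repeatedly to eliminate the $y$-derivatives of $\Lambda$. Each derivative of $\Lambda$ of order $n$ becomes a finite sum of products. Each product consists of a polynomial in $\tau$, derivatives of $\tau$, and at most one factor $\partial_x^k\Lambda$ with $k\ge1$. The orders of the derivatives add up to $n$. Hölder's inequality and (4.3) bound each product by $CA$ in $L^2(w)$. ∎

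**Proposition 4.4.** *Let $s>0$. Suppose that $\tau$ takes values in a compact subset of $\mathbb H^+$, and that $\tau-i$ has compact support and belongs to $F\cap VMO$ on each half-plane. Then $\Lambda^\tau\in VMO(\mathbb C)$, and $\Lambda^\tau\in F(\mathbb H^\pm)$.*

*Proof.* By Lemma 2.1(c), extend $(\tau-i)|_{\mathbb H^\pm}$ to $u^\pm\in F\cap VMO\cap L^\infty$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on the support of $\tau-i$, and set
$$\tau_j=i+\chi S_ju^\pm\quad\text{on }\mathbb H^\pm.$$

Since $u^\pm$ is bounded and VMO, the difference between $S_ju^\pm(z)$ and the mean of $u^\pm$ on $B(z,2^{-j})\cap\mathbb H^\pm$ tends to zero uniformly for $z\in\mathbb H^\pm$. Thus, for $j\ge j_0$, all the $\tau_j$ take values in one closed disc in $\mathbb H^+$. The functions $\chi S_ju^\pm$ are uniformly VMO. Hence $i$, $\tau$ and the $\tau_j$, $j\ge j_0$, lie in a common class $\mathcal V$.

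The sequence
$$d_j=D_ju^++D_ju^-+2^{-jn}\mathbf 1_{\operatorname{supp}\chi}$$
is admissible. We have $|\tau-\tau_j|\le d_j$. By (2.1), $|\nabla^k\tau_j|\lesssim(2^{jn}d_j)^{k/n}$ off $\mathbb R$. Proposition 4.3 therefore gives
$$\big\|\,|\Lambda^\tau-\Lambda^{\tau_j}|+2^{-jn}|\nabla^n\Lambda^{\tau_j}|\,\big\|_{L^2(\mathbb C\setminus\mathbb R,\,w)}\le C\|d_j\|_{L^2(w)}$$
for every $w\in A_2$, uniformly in $j$.

Rubio de Francia's extrapolation theorem [CMP, Ch. 3] states that such a family of $A_2$ inequalities implies the corresponding $L^p(\ell^q)$ inequality for all $1<p,q<\infty$. So the sequence on the left is admissible. Extrapolating Proposition 4.3(a) with $\tau_0=i$ also gives $\Lambda^\tau\in L^p$.

Lemma 2.1(b) now gives $\Lambda^\tau\in F(\mathbb H^\pm)$. The VMO assertion is Lemma 4.1. ∎

**Proof of Theorem 2.** Translate so that $\operatorname{supp}\mu\subset\mathbb H^+$. By Proposition 4.4 and Lemma 2.2(a), $\log\partial f\in F(\mathbb H^+)$. Off the support of $\mu$ this function is holomorphic, and it is $O(|z|^{-2})$ at infinity. So it belongs to $W^{n,p}$ away from that support. A cutoff finishes the proof. ∎

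## 5. Proof of Theorem 1(a)

Put $\lambda=\log\partial f$. In all cases $\mu$ and $N$ are VMO, by hypothesis or by (F1).

Fix a boundary point. After conjugating $f$ by a rigid motion, this point is $0$, and $\Omega$ coincides near $0$ with $\{y>a(x)\}$. Here $a$ is Lipschitz with compact support, and $a'\in B^\sigma_{p,p}\cap VMO$. Take $\Phi$ from Lemma 2.3. The map $f\circ\Phi$ has coefficient
$$\tau_*=\frac{\Phi_y+(\mu\circ\Phi)\,\overline{\Phi_y}}{\Phi_x+(\mu\circ\Phi)\,\overline{\Phi_x}}.$$

Let $B$ be a small disc centred at $0$, to be shrunk as needed, and put $B^\pm=B\cap\mathbb H^\pm$. Extend $\mu|_\Omega$ to $F\cap L^\infty$ and apply Lemma 2.2(c). This shows that $\mu\circ\Phi\in F(B^+)$. This function is also VMO on $B^+$, and it vanishes on $B^-$.

Let $0\le\chi\le1$ be a cutoff supported in $B$ and equal to $1$ near $0$. By Lemma 2.2(a),
$$\tau=\chi\tau_*+(1-\chi)i$$
satisfies the hypotheses of Proposition 4.4. Let $g$ be its principal solution.

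The map $\Theta=f\circ\Phi\circ g^{-1}$ is conformal near $g(0)$. Apply (3.1) to both sides of $f\circ\Phi=\Theta\circ g$. Since the horizontal difference quotients of $\Phi$ have real part $1$, we find near $0$ that
$$\lambda\circ\Phi=\Lambda_g+(\log\Theta')\circ g-\operatorname{Log}\Phi_x-\operatorname{Log}\big(1+(\mu\circ\Phi)\,\overline{\Phi_x}/\Phi_x\big)+\text{const}.\tag{5.1}$$

We check that every term belongs to $F\cap VMO$ on $B^+$. For the first term this is Proposition 4.4. For the third and fourth it follows from Lemma 2.2(a).

For the second term, note that $\nabla g=e^{\Lambda_g}(1,\tau)$. By Lemmas 2.1(c) and 2.2(b), $\nabla g\in F^s_{r,q}(B^+)$ for all $1<r<p$. By (F3) and (F1), $g\in F^{s+1}_{r,q}(B^+)\subset F(B^+)$ for $r$ close to $p$. Since $g$ is continuous, $(\log\Theta')\circ g$ belongs to $F\cap VMO$ on $B^+$.

By Lemma 2.1(c), $\lambda\circ\Phi$ agrees on a smaller half-disc with some $u\in F\cap VMO$ defined on the plane. By Lemma 2.2(c) and (d), $u\circ\Phi^{-1}\in F\cap VMO$. This gives a local extension of $\lambda|_\Omega$.

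At an interior point the same argument applies, with $\Phi$ a translation and with a disc compactly contained in $\mathbb H^+$ in place of $B^+$. By a partition of unity, $\lambda|_\Omega$ extends to a compactly supported function in $F\cap VMO$.

Finally, $\partial f=e^\lambda$ and $\bar\partial f=\mu e^\lambda$. Lemma 2.2(b) and (F3) give $f\in F^{s+1}_{r,q}(\Omega)$ for $1<r<p$. If $sp>2$, then $\lambda$ is bounded, and Lemma 2.2(a) and (F3) give $f\in F^{s+1}_{p,q}(\Omega)$. ∎

**Remark 5.1.** The proof is local. Its VMO part uses only Lemma 4.1, the VMO assertion of Lemma 2.3, and (5.1). Thus $\mu\in VMO(\Omega)$ and $N\in VMO(\partial\Omega)$ alone imply $\lambda\in VMO(\Omega)$.

## 6. Proof of Theorem 1(b)

Let $\omega_z$ be harmonic measure on the unit circle $\mathbb T$ at $z\in\mathbb D$. For $1<r<\infty$, put
$$O_r(u;z)=\inf_{c\in\mathbb C}\|u-c\|_{L^r(\omega_z)}.$$
Recall that $u\in VMO(\mathbb T)$ if and only if $O_r(u;z)\to0$ as $|z|\to1$. Let $\mathcal N^+$ be the Smirnov class of the disc. See [Ga] for the Hardy space theory used below.

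**Lemma 6.1.** *Let $E\subsetneq\mathbb T$ be a closed arc. For measurable $U:\mathbb T\to E$ and $V\in\mathcal N^+$,*
$$O_r(U;z)\le C_{E,r}\,\big\|\log(1+|U-V|)\big\|_{L^r(\omega_z)}.$$

*Proof.* By Möbius invariance we may take $z=0$. Write $O=O_r(\cdot\,;0)$, and let $\delta<\infty$ be the norm on the right.

We first replace $V$ by a bounded function, using the familiar truncation by an outer function. Put $k=\log^+|V|$, so that $k\le\log(1+|U-V|)$. Let $\tilde k$ be its conjugate function. Then $W=Ve^{-k-i\tilde k}$ is holomorphic with $|W|\le1$, and
$$|W-U|\le\min(2,|V-U|)+|k+i\tilde k|.$$
By M. Riesz's theorem, $\|W-U\|_r\lesssim\delta$.

Let $\vartheta(w)=-i\log w$, using a branch that is holomorphic near $E$. It is real on $E$. Given $\varepsilon>0$, Runge's theorem provides a polynomial $P$ such that $P-\vartheta$ is $\varepsilon$-Lipschitz on $E$. Hence
$$\eta:=O\big(\vartheta(U)-P(W)\big)\le2\varepsilon\,O(U)+C_P\,\delta.$$
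Since $\vartheta(U)$ is real, $O(\operatorname{Im}P(W))\le\eta$. Riesz's theorem then gives $O(P(W))\le C_r\eta$. Therefore
$$O(U)\le O(\vartheta(U))\le(1+C_r)\big(2\varepsilon\,O(U)+C_P\,\delta\big).$$
Choose $\varepsilon$ small and absorb the first term. ∎

Assume now the hypotheses of Theorem 1(b). Fix a component $\Gamma$ of $\partial\Omega$, with unit tangent $T$, and put $U=\bar T^2$. Let $\ell$ and $m$ be the traces on $\Gamma$, from inside $\Omega$, of $\lambda=\log\partial f$ and $\mu$. Then $c_0\le|m|\le1$.

Let $\Omega'$ be the component of $\hat{\mathbb C}\setminus\overline\Omega$ bounded by $\Gamma$. Let $\varphi:\mathbb D\to\Omega'$ be conformal, with $\varphi(0)=\infty$ if $\infty\in\Omega'$. We use three classical facts [Po1, Chs. 3 and 7; Po2].

* **(C1)** Since $\Gamma$ is chord-arc, $|\varphi'|\in A_\infty(\mathbb T)$, and $\varphi'$ is outer ($\zeta^2\varphi'$ is outer if $\infty\in\Omega'$). In particular, composition with $\varphi$ or $\varphi^{-1}$ preserves VMO on the boundary.
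* **(C2)** If $T\in VMO$, then $\log|\varphi'|\in VMO$. Hence $|\varphi'|$ satisfies the $A_t$ and reverse Hölder conditions for every $1<t<\infty$.
* **(C3)** If $T$ is Hölder continuous, then $\varphi'$ is continuous and nonzero up to $\mathbb T$.

In (C2), the condition $T\in VMO$ is exactly Pommerenke's asymptotic smoothness, since the ratio of chord to arc for an arc $I$ is $|\langle T\rangle_I|$.

### Step 1: a boundary identity

We have $\lambda\in VMO(\Omega)$, by (F1) if $sp\ge2$ and by Remark 5.1 otherwise. Choose $s'$ with $1/p<s'<\min(s,1)$, and then $t<p$ with $s't>1$.

In a boundary chart, let $\Phi_0(x+iy)=x+i(y+a(x))$. By Lemmas 2.2(c), 2.1(c) and 2.2(b), the functions $\lambda$, $\mu$, $\partial f$ and $\bar\partial f$, composed with $\Phi_0$, belong to $F^{s'}_{t,q}$ on an upper half-disc. By (F4), their restrictions to horizontal lines converge in $L^t_{loc}$ as $y\downarrow0$. We may thus pass to the limit in
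$$\partial_x(f\circ\Phi_0)=(\partial f\circ\Phi_0)(1+ia')+(\bar\partial f\circ\Phi_0)(1-ia').$$
It follows that $f|_\Gamma$ is absolutely continuous, with arc-length derivative $e^\ell(T+m\bar T)$.

The function $f\circ\varphi$ is holomorphic in $\mathbb D$, apart from a possible simple pole at $0$. It is continuous up to $\mathbb T$ and absolutely continuous there. Hence $\zeta^2(f\circ\varphi)'\in H^1$, and its boundary values are given by tangential differentiation. By (C1),
$$f'\circ\varphi=\frac{(f\circ\varphi)'}{\varphi'}\in\mathcal N^+,\qquad f'\circ\varphi=\big(e^\ell(1+mU)\big)\circ\varphi\quad\text{on }\mathbb T.\tag{6.1}$$

### Step 2: an oscillation inequality

Identify functions on $\Gamma$ with their compositions with $\varphi$. We claim that
$$O_r(U;z)\lesssim O_r(\ell;z)+O_r(m;z)+(1-|z|)^{1/r}.\tag{6.2}$$

Cover $\Gamma$ by finitely many open graph arcs. On each of them, $U$ takes values in a closed proper arc $E$ of $\mathbb T$, and $T$ is a smooth function of $U$. Given $z$, one of these graph arcs has a preimage $Y\subset\mathbb T$ with $\omega_z(\mathbb T\setminus Y)\lesssim1-|z|$. Let $U_0=U$ on $Y$, and let $U_0$ be a constant in $E$ off $Y$.

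Choose constants $\ell_0$ and $m_0$ that realize $O_r(\ell;z)$ and $O_r(m;z)$ up to a factor $2$, with $m_0$ in the essential range of $m$. Then $|m_0|\ge c_0$. Set
$$V=\frac{e^{-\ell_0}f'\circ\varphi-1}{m_0}\in\mathcal N^+.$$
By (6.1),
$$V-U=\frac{(e^{\ell-\ell_0}-1)(1+mU)+(m-m_0)U}{m_0}.$$
Consequently,
$$\log(1+|V-U_0|)\lesssim|\ell-\ell_0|+|m-m_0|+\mathbf 1_{\mathbb T\setminus Y}.$$
Lemma 6.1, applied to $U_0$, proves (6.2).

If $sp\ge2$, then $\ell,m\in VMO(\Gamma)$. Indeed, they are continuous if $sp>2$, and they belong to $B^{1/p}_{p,p}$ if $sp=2$. By (6.2) and (C1), $U$ is VMO, and hence so is $T$. If $sp<2$, this was assumed. So (C2) applies in all cases.

### Step 3: the case $\sigma<1$

Let $I(x,t)\subset\Gamma$ be the arc with centre $x$ and length $t$, taken to be all of $\Gamma$ for large $t$. Put
$$o_v(u;x,t)=\inf_c\big\langle|u-c|^v\big\rangle_{I(x,t)}^{1/v},\qquad \|h\|_*^p=\int_0^\infty\!\!\int_\Gamma h(x,t)^p\,|dx|\,\frac{dt}{t^{1+\sigma p}}.$$
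For $1\le v\le p$, a function $u\in L^p(\Gamma)$ belongs to $B^\sigma_{p,p}(\Gamma)$ if and only if $\|o_v(u)\|_*<\infty$ [Do]. By (F4), $\ell,m\in B^\sigma_{p,p}(\Gamma)$.

Choose $1<r<p$ and $\rho$ with $\sigma<\rho<1/r$. For small $t$, let $I_k=\varphi^{-1}(I(x,2^kt))$. Let $z$ lie on the radius through the midpoint of $I_0$, with $1-|z|=|I_0|$. Hölder's inequality and (C2) give
$$o_1(U;x,t)\lesssim O_r(U;z),\qquad \langle|u|^r\rangle_{I_k}^{1/r}\lesssim\langle|u|^p\rangle_{I(x,2^kt)}^{1/p},$$
as well as
$$|I_0|/|I_k|\lesssim2^{-k\rho r}\quad(2^kt\le2|\Gamma|),\qquad |I_0|\lesssim t^{\rho r}.$$

By doubling, the Poisson kernel at $z$ is at most $C|I_0|/|I_k|^2$ on $I_k\setminus I_{k-1}$, where $I_{-1}=\emptyset$. Splitting $\mathbb T$ into these sets and telescoping the means gives
$$O_r(u;z)\lesssim\sum_{k\ge0}2^{-k\rho}\,o_p(u;x,2^kt).$$
Insert this into (6.2). Since $U$ is bounded, we obtain for all $t>0$
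$$o_1(U;x,t)\lesssim\sum_{k\ge0}2^{-k\rho}\big[o_p(\ell;x,2^kt)+o_p(m;x,2^kt)\big]+\min(1,t^\rho).$$

Replacing $t$ by $2^kt$ multiplies $\|\cdot\|_*$ by $2^{k\sigma}$. As $\rho>\sigma$, it follows that $\|o_1(U)\|_*<\infty$. Thus $U$, and hence $N$, belongs to $B^\sigma_{p,p}(\Gamma)$.

### Step 4: the case $\sigma\ge1$

Now $sp>2$. So $\lambda$, $\mu$, $\partial f$ and $\bar\partial f$ extend from $\Omega$ to $F\cap L^\infty$, and therefore to every $F_k$. The trace space of $F_k$ is
$$B_k=B^{\theta^k\sigma}_{p_k,p_k},\qquad p_k=p/\theta^k.$$
For large $k$, Step 3 applied to $F_k$ gives $N\in B_k$. Since $\sigma p>1$, the normal $N$ is Hölder continuous.

By (C3), $\gamma(t)=\varphi(e^{it})$ has a continuous, nowhere vanishing derivative $\psi=\gamma'$. Put $b=e^\ell\circ\gamma$ and $c=(me^\ell)\circ\gamma$. The function $c$ is continuous and has no zeros, and
$$(f\circ\gamma)'=b\psi+c\bar\psi.$$
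Both $\psi$ and $(f\circ\gamma)'$ have Fourier spectrum in $[-1,\infty)$. We prove two implications.

*(i) If $b,c\in B_k$, then $\psi\in B_k$.* Let $P_-$ be the projection onto negative frequencies, and let $P_+=I-P_-$. Then
$$c\bar\psi=P_+(c\bar\psi)-P_-(b\psi)+P_-(f\circ\gamma)'.$$
The last term is a trigonometric polynomial. For large $j$ we have $\Delta_jP_-\big((S_{j-3}b)\psi\big)=0$, so
$$\|\Delta_jP_-(b\psi)\|_{p_k}\lesssim\|b-S_{j-3}b\|_{p_k}\|\psi\|_\infty.$$
Thus $P_-(b\psi)\in B_k$. In the same way, $P_+(c\bar\psi)\in B_k$. Hence $c\bar\psi\in B_k$, and division by $c$ gives $\psi\in B_k$.

*(ii) If $\psi\in B_{k+1}$, then $b,c\in B_k$.* In a chart, write $\gamma(t)=x(t)+ia(x(t))$. By the discussion after Lemma 2.2, $x'$ and $a'$ are locally in $B_{k+1}$. So the map $\Phi$ of Lemma 2.3 has $\nabla\tilde a\in F_{k+1}$.

By Lemma 2.2(c), the extensions of $\partial f$ and $\bar\partial f$, composed with $\Phi$, belong to $F_k$. Their traces on $\mathbb R$ belong to $B_k$. Compose these traces with $x(t)$ and apply Lemma 2.2(c) with $d=1$. This gives $b,c\in B_k$.

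For large $k$ we have $b,c\in B_k$ by (F4). Alternating (i) and (ii) gives $\psi\in B_0=B^\sigma_{p,p}$. Passing to arc length, we conclude that $N\in B^\sigma_{p,p}(\Gamma)$. ∎

## 7. Why the logarithm is needed

**The critical case.** The following example is from [CFMOZ]. Near $0$, the map $z(1-\log|z|)$ has Beltrami coefficient
$$\frac{z}{\bar z}\cdot\frac1{2\log|z|-1}\in W^{1,2},$$
but the map is not in $W^{2,2}$. Cutting off this coefficient changes the solution near $0$ only by a conformal map. So one cannot take $r=p$ in Theorem 1(a) when $s=1$ and $p=q=2$, even for a disc.

**The converse.** In Theorem 1(b), the hypothesis on $\log\partial f$ cannot be replaced by $f\in F^{s+1}_{p,q}(\Omega)$. Let $\partial\Omega$ be smooth except at $0$, and let $\Omega$ coincide near $0$ with the sector $|\arg z|<\alpha$, where $\alpha<\pi/2$. Take $\mu=k\chi_\Omega$ with $0<k<1$.

Write $e^{i\alpha}+ke^{-i\alpha}=ce^{i\beta}$, with $c>0$ and $0<\beta<\alpha$. Put $\kappa=\pi/(\pi-\alpha+\beta)\in(1,2)$, and define
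$$g(z)=\begin{cases}\big((z+k\bar z)/c\big)^\kappa,&|\arg z|\le\alpha,\\[2pt] -(-z)^\kappa,&\text{otherwise.}\end{cases}$$
The two formulas agree on both rays, and $g$ is quasiconformal with coefficient $\mu$ near $0$. Hence $f=\Theta\circ g$ near $0$, with $\Theta$ conformal.

In the sector, $|\nabla^2f|\lesssim|z|^{\kappa-2}$ near $0$. Away from $0$, the local form of Theorem 1(a) applies. Therefore $f\in W^{2,p}(\Omega)$ for $2<p<2/(2-\kappa)$. But $N$ has a jump, so $N\notin B^{1-1/p}_{p,p}(\partial\Omega)$.
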